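\documentclass{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\ev}{\mathsf{ev}}
\DeclareMathOperator{\wgt}{\mathsf{wgt}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb{Z}}
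\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fS}{\mathfrak{S}}

\title{Integral skein algebras of the torus from proper labelings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Webs drawn on a surface span its skein algebra. We show that the $\SL_n$- and $\GL_n$-skein algebras of the torus are the Weyl group invariants of a quantum torus, for every $n$, over every commutative ring, and for every invertible value of $q$. This extends the theorem of Frohman and Gelca to all ranks. The isomorphism counts proper labelings of webs by homology class, and its injectivity comes from reduction relations for webs on a cylinder. We also obtain a web basis, an $\SL_2(\Z)$-invariant basis with positive structure constants, and the center at every root of unity.
\end{abstract}

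\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{skein algebra} of a surface is spanned by webs on that surface, modulo the relations that hold in a disk. It quantizes the ring of functions on the character variety \cite{Turaev,Sikora-skein}. For $\SL_2$ and the torus $T^2$, Frohman and Gelca \cite{FG} identified it with the symmetric part of a quantum torus. Their isomorphism is defined over Laurent polynomials, so it survives specialization to roots of unity. In higher rank, Gunningham--Jordan--Vazirani \cite{GJV1,GJV2} proved the corresponding statement for generic $q$. A generic statement cannot detect torsion, and the integral statement has, to our knowledge, remained open for $n\geq 3$. Our main result settles it.

Let $G$ be $\GL_n$ or $\SL_n$ with $n\geq 2$, and let $\cT_G$ be the quantum torus on two copies of the weight lattice (see Section~\ref{sec:torus}).

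\begin{introthm}[See Theorem~\ref{thm:main}]\label{thm:A}
Let $\Bbbk$ be a commutative ring and let $q\in\Bbbk$ be invertible. For $G=\SL_n$, fix also an $n$-th root of $q$. Counting proper labelings by homology class gives an isomorphism of $\Bbbk$-algebras
\[
\Phi\colon \Sk_G(T^2;\Bbbk)\xrightarrow{\ \sim\ }(\cT_G\otimes\Bbbk)^{\fS_n}.
\]
\end{introthm}

In particular, the skein algebra is a free module, and it is a domain whenever $\Bbbk$ is. It has a product-to-sum formula with positive coefficients, and its center at a root of unity can be read off (see Section~\ref{sec:applications}).

The difficulty lies in injectivity. We cut the torus open to a cylinder and orient all edges upward. A horizontal circle then meets a web in edges of thicknesses $a=(a_1,\dots,a_m)$. We compare such cuts by $\sum a_i^2$, calling the cut with the larger sum \emph{thicker}. Each cut has a \emph{top labeling}, in which the $i$-th edge carries the colors $1,\dots,a_i$. The labelings that are top at both ends of the cylinder define the \emph{top coefficient} of a web.

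\begin{introthm}[See Theorem~\ref{thm:top}]\label{thm:B}
Let $a$ be a partition with $a_1\leq n$. A $\Z[q^{\pm1}]$-combination of upward cylindrical webs from $a$ to $a$ has top coefficient zero if and only if it equals a $\Z[q^{\pm1}]$-combination of webs that pass through thicker cuts.
\end{introthm}

\subsection{Reduction and leading terms}
Our strategy resembles the construction of an $\SL_4$-web basis in the disk by Gaetz--Pechenik--Pfannerer--Striker--Swanson \cite{GPPSS}. They regard webs as \emph{hourglass plabic graphs} and control them through the crossings of trip strands. They eliminate \emph{forbidden $4$-cycles}, whose edge multiplicities sum to more than $n$. Extending an argument of Khovanov--Kuperberg \cite{KK}, they then tell the surviving webs apart by an extremal proper labeling. Its coefficient is a unit, which is what makes their basis integral.

Their classification is specific to $\SL_4$ and the disk. A closed web has no boundary word, so we record the homology class traced out by each color. Trip permutations are analogous to our \emph{trip matrices}, which count the strands joining each pair of boundary edges of the cylinder. The new feature is that an edge of a $4$-cycle may wind around the cylinder. Reducing these wound $4$-cycles gives exactly the additional relations needed for Theorem~\ref{thm:B}, again with unit leading coefficients.

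\subsection{Skein algebras of the torus}
Sikora introduced $\SL_n$-skein modules \cite{Sikora-skein} and studied Weyl invariants of quantum tori as quantized character varieties of $T^2$ \cite{Sikora-quant}. Morton--Samuelson \cite{MS} related the HOMFLYPT skein algebra of the torus to the elliptic Hall algebra, after inverting the quantum integers. Queffelec--Wedrich \cite{QW} treated $\GL_2$. For $\SL_3$, freeness follows from the non-elliptic basis of Sikora--Westbury \cite{SW}; see \cite{SunWang} for coordinates on that basis, and \cite{EHSS} for recent work on $\mathrm{PGL}_2$. Related quantum Hamiltonian reductions at complex roots of unity appear in \cite{VV}.

Several of our tools are also known in other settings. The map $\Phi$ is a form of the state sum of \cite{MOY} and of Turaev's coproduct \cite{Turaev}. The proof of surjectivity is the classical generation argument for multisymmetric functions \cite{Vaccarino}. The operators of Section~\ref{sec:dots} form the polynomial representation of the affine $q$-Schur algebra (cf.\ \cite{MiS}), and Proposition~\ref{prop:reduce} adapts the triangular factorization of \cite{BLM}. Theorem~\ref{thm:B} is a web counterpart of the structure of global Weyl modules and affine cells \cite{CP,BN,Cui}. We prove it directly, in the form that we need.

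\subsection{Outline}
Section~\ref{sec:prelim} fixes notation and states the results that we cite. In Section~\ref{sec:labelings}, we define $\Phi$ and determine its image. Section~\ref{sec:cylinder} shows that skein modules of the cylinder are torsion-free and sets up a calculus for them. The reduction relations and Theorem~\ref{thm:B} occupy Section~\ref{sec:reduction}. In Section~\ref{sec:main}, we deduce Theorem~\ref{thm:A} and construct a web basis. Section~\ref{sec:applications} contains applications.

\section{Preliminaries}\label{sec:prelim}

Let $R=\Z[q^{\pm1}]$ and $K=\mathbb{Q}(q)$. Unless stated otherwise, $G=\GL_n$.

\subsection{Webs and skein modules}
Let $U$ be Lusztig's integral form of $U_q(\mathfrak{gl}_n)$. Write $\Lambda^k$ for the $k$-th quantum exterior power, with basis indexed by the $k$-element sets of \emph{colors} from $\{1,\dots,n\}$. Thus $\Lambda^k=0$ for $k>n$. Put $V=\Lambda^1$ and $D=\Lambda^n$. For a composition $a=(a_1,\dots,a_m)$, with zero parts allowed, put $\Lambda^a=\Lambda^{a_1}\otimes\cdots\otimes\Lambda^{a_m}$.

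Let $\cC$ be the category of tensor products of the $\Lambda^k$ and their duals, with all $U$-linear maps. It is braided and pivotal; we use the pivotal structure in which a circle labeled $V$ has value $[n]_q$. The braiding is the flip composed with the $R$-matrix. On $u\otimes v$, where $u,v$ have weights $\mu,\nu$, the $R$-matrix and its inverse act by $q^{\pm(\mu,\nu)}$, plus terms in which the weight of $u$ is raised by a nonzero sum of positive roots. The braiding $T$ of $V\otimes V$ satisfies $(T-q)(T+q^{-1})=0$.

Webs are built from the associative \emph{merges} $\Lambda^k\otimes\Lambda^l\to\Lambda^{k+l}$ and coassociative \emph{splits} $\Lambda^{k+l}\to\Lambda^k\otimes\Lambda^l$ of \cite{CKM}. A matrix entry of either map is a signed power of $q$ if the color sets on the two thin edges partition the color set on the thick edge, and is zero otherwise. The iterated split $\iota\colon\Lambda^k\to V^{\otimes k}$ and the iterated merge $\pi$ satisfy
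\begin{equation}\label{eq:antisym}
\pi\iota=[k]_q!,\qquad \iota\pi=\sum_{w\in\fS_k}(-1)^{\ell(w)}q^{\binom k2-\ell(w)}T_w .
\end{equation}

\begin{definition}
A \emph{diagram} on an oriented surface is an embedded oriented graph, with edges labeled by the modules $\Lambda^k$ and with vertices drawn as coupons labeled by morphisms of $\cC$. The \emph{skein module} is the $R$-span of diagrams, modulo isotopy and all linear relations that hold in $\cC$ inside a disk. We write $\Sk$ for the skein module of $T^2=\mathbb{R}^2/\Z^2$. It is an algebra: $W\cdot W'$ is obtained by placing $W$ over $W'$ and reading crossings as braidings.

The module $\Sk_{\SL_n}$ is defined in the same way from $U_q(\mathfrak{sl}_n)$-linear maps; its product requires adjoining $q^{1/n}$. In both cases, $\Sk_G(T^2;\Bbbk)$ is obtained by extending scalars to $\Bbbk$.
\end{definition}

By \cite{CKM} and its integral version \cite{Elias}, $\Sk_{\SL_n}$ is the span of $\SL_n$-webs modulo the usual web relations. We use the following standard facts, in which $F$ is any field that is an $R$-algebra.
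\begin{enumerate}[(F1)]
\item Morphism spaces of $\cC$ are free of finite rank over $R$, and their formation commutes with base change to $F$. Over $F$, the objects of $\cC$ are tilting modules. A tilting module $N$ has $\Ext_U^j(F,N)=0$ for $j>0$, and $\dim\Hom_U(F,N)$ is the coefficient of the trivial character in the expansion of its character in Weyl characters \cite{APW,Donkin}.
\item Every morphism $\Lambda^a\to\Lambda^b$ of $\cC$ is an $R$-combination of composites of merges and splits \cite{Elias,Brundan}.
\item Let $S$ be the generalized $q$-Schur algebra over $F$ of a finite saturated set $\Pi$ of dominant weights. Its character as a bimodule is $\sum_{\nu\in\Pi}\chi_\nu\boxtimes\chi_\nu^*$, where $\chi_\nu$ is the Weyl character. Let $N$ be a tilting $S$-module having every indecomposable tilting $S$-module as a summand. Then $E=\End_S(N)$ is split quasi-hereditary, $\End_E(N)=S$, and $\Ext^j_E(N,N)=0$ for $j>0$. This is Ringel duality \cite{Ringel}, \cite[Appendix]{Donkin}.
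\end{enumerate}

\subsection{Quantum tori}\label{sec:torus}
Let $L$ be the weight lattice of $G$. For $\GL_n$ it is $\Z^n$ with the standard form. For $\SL_n$ it is $\Z^n/\Z(1,\dots,1)$ with the form $(\mu,\nu)-|\mu||\nu|/n$. Let $\omega$ be the intersection form on $H_1(T^2)=\Z^2$, and let $\langle\,,\rangle$ be the tensor product of these two forms on $L\otimes\Z^2$. The \emph{quantum torus} $\cT_G$ has basis $\{z^\gamma:\gamma\in L\otimes\Z^2\}$ and product
\[
z^\gamma z^\delta=q^{\langle\gamma,\delta\rangle}z^{\gamma+\delta}.
\]
The group $\fS_n$ permutes this basis and acts by algebra automorphisms. Hence, over any ground ring, the orbit sums $m_\gamma=\sum_{\delta\in\fS_n\gamma}z^\delta$ form a basis of the invariants.

For $\GL_n$ we write $\cT=\cT_G$ and $\gamma=(\gamma_1,\dots,\gamma_n)$ with $\gamma_c\in\Z^2$. Then $z^\gamma=z_1^{\gamma_1}\cdots z_n^{\gamma_n}$, and variables of different colors commute.

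\section{Proper labelings on the torus}\label{sec:labelings}

In this section, we define the map $\Phi$ and show that its image is $\cT^{\fS_n}$.

\begin{definition}
Put a diagram $W$ in general position with respect to the vertical direction, and regard its cups and caps as coupons. A \emph{labeling} $\phi$ assigns to each arc between coupons a standard basis vector of the module on that arc, read upward. Let $\wgt(\phi)$ be the product of the corresponding matrix entries of the coupons. The labeling is \emph{proper} if $\wgt(\phi)\neq0$. Since coupons preserve weight, the weights of a proper labeling form a cycle with coefficients in $L$. Let $\gamma(\phi)\in L\otimes\Z^2$ be its homology class, and set
\[
\Phi(W)=\sum_{\phi\text{ proper}}\wgt(\phi)\,z^{\gamma(\phi)}.
\]
\end{definition}

For a web, these are the proper labelings of the associated hourglass plabic graph \cite[\S2.2]{GPPSS}. Each color $c$ traces out a multicurve, and $\gamma_c$ is its class.

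\begin{proposition}\label{prop:hom}
For $G=\GL_n$ or $\SL_n$, the map $\Phi$ is a well-defined algebra homomorphism.
\end{proposition}
\begin{proof}
Fix the labels outside a small disk. This fixes the homology class, and the sum over the labels inside is a matrix entry of the morphism represented in the disk. Isotopies and skein relations are generated by changes in small disks that preserve this morphism, so $\Phi$ is well defined.

Now consider a proper labeling of $W\cdot W'$. At each crossing, the weight on the strand of $W$ changes by a sum of positive roots as we move upward. These changes sum to zero, because $W$ is closed and its coupons preserve weight. Hence every change is zero, and the labeling is a pair of proper labelings $\phi,\phi'$ of $W,W'$. The crossings contribute factors $q^{\pm(\mu,\nu)}$, whose product is $q^{\langle\gamma(\phi),\gamma(\phi')\rangle}$.
\end{proof}

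For primitive $\delta\in\Z^2$, let $C_k(\delta)$ be the simple closed curve of class $\delta$ labeled $\Lambda^k$. Straightening the curve gives
\begin{equation}\label{eq:curve}
\Phi(C_k(\delta))=e_k(z_1^\delta,\dots,z_n^\delta).
\end{equation}
The \emph{determinant curves} $C_n(\delta)$ are invertible in $\Sk$, since $D\otimes D^*$ is trivial.

\begin{proposition}\label{prop:image}
We have $\Phi(\Sk)=\cT^{\fS_n}$. This $R$-algebra is generated by the elements \eqref{eq:curve}.
\end{proposition}
\begin{proof}
Fix a simple root $\alpha$, with reflection $s$. Restrict all modules to the subalgebra generated by the Cartan part and the copy of $U_q(\mathfrak{sl}_2)$ attached to $\alpha$. Each $\Lambda^k$ and each dual is then a sum of modules of dimension one or two. Over $K$, every $U_q(\mathfrak{sl}_2)$-map between tensor powers of the two-dimensional module is a combination of noncrossing matchings. Thus $\Phi(W)$ is a $K$-combination of terms, each consisting of an $s$-invariant class and the $\mathfrak{sl}_2$ state sum of a collection of disjoint simple closed curves. A contractible curve contributes a scalar. An essential curve of class $\delta$ can be straightened, so it contributes the two classes $\pm\frac12\alpha\otimes\delta$ with equal coefficients. Hence $\Phi(W)$ is $s$-invariant, and $\Phi(\Sk)\subseteq\cT^{\fS_n}$.

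Let $B$ be the subalgebra generated by the elements \eqref{eq:curve}. For primitive $\delta$, it contains every symmetric polynomial in $z_1^\delta,\dots,z_n^\delta$. It therefore contains $e_k(z_1^\delta,\dots,z_n^\delta)$ for all nonzero $\delta$. Suppose the distinct nonzero entries of $\gamma$ are $\delta_1,\dots,\delta_r$, with multiplicities $k_1,\dots,k_r$. Expand
\[
\prod_{j=1}^r e_{k_j}(z_1^{\delta_j},\dots,z_n^{\delta_j}).
\]
The terms that use disjoint sets of colors sum to $m_\gamma$. All other terms have fewer nonzero entries. By induction on the number of nonzero entries, $m_\gamma\in B$.
\end{proof}

\section{Cylindrical webs and trip matrices}\label{sec:cylinder}

Cutting $T^2$ along a horizontal circle gives a cylinder, on which we mark a vertical \emph{seam}. Let $\cA(X,Y)$ be the skein module of the cylinder with the object $X$ at the bottom and $Y$ at the top, both read starting from the seam. Stacking makes $\cA$ a category. Gluing top to bottom gives the \emph{closure} $\widehat h\in\Sk$ of $h\in\cA(X,X)$, and $\widehat{gh}=\widehat{hg}$. A \emph{rotation} $Z\otimes X\to X\otimes Z$ carries the edges of $X$ across the seam.

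\subsection{Absence of torsion}
The following result allows us to check integral identities in $\cA$ over the field $K$.

\begin{proposition}\label{prop:flat}
Each $\cA(X,Y)$ is a torsion-free $R$-module.
\end{proposition}
\begin{proof}
Cutting along the seam presents $\cA(X,Y)$ as $\bigoplus_Z\cC(X\otimes Z,Z\otimes Y)$, modulo sliding morphisms across the seam. For a finite set $\Sigma$ of objects, put
\[
N=\bigoplus_{Z\in\Sigma}Z,\qquad E=\End_U(N),\qquad M=\Hom_U(X\otimes N,N\otimes Y),\qquad M_\Sigma=M/[E,M].
\]
Then $\cA(X,Y)$ is the direct limit of the modules $M_\Sigma$. We may restrict to the cofinal family of those $\Sigma$ for which every dominant weight of $N$ is the highest weight of a member of $\Sigma$. It suffices to show that $\dim_F(M_\Sigma\otimes F)$ is independent of the field $F$, because a finitely generated $R$-module of constant fiber dimension is projective.

Work over $F$, as (F1) permits. Then (F3) applies to $N$. Since $E$ is split quasi-hereditary, it has a finite resolution $P_\bullet$ by finitely generated projective bimodules. Consider the complex of $U\otimes U$-modules
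\[
Q_\bullet=P_\bullet\otimes_{E\otimes E^{\mathrm{op}}}(N\boxtimes N^*).
\]
Its $j$-th homology is dual to $\Ext^j_E(N,N)$, so $Q_\bullet$ is a resolution of $S^*$.

For a $U\otimes U$-module $Q$, let $\Theta(Q)$ be $X^*\otimes Q\otimes Y$, where $U$ acts by the iterated coproduct into $U^{\otimes4}$, with the second and fourth factors acting on $Q$. This is an exact functor, and $\Theta(N\boxtimes N^*)=X^*\otimes N\otimes Y\otimes N^*$ is a tilting module whose space of invariants is $M$. Thus $\Theta(Q_\bullet)$ is a finite resolution of $\Theta(S^*)$ by tilting modules. By the vanishing in (F1), it remains a resolution after taking invariants.

The complex of invariants is $P_\bullet\otimes_{E\otimes E^{\mathrm{op}}}M$, whose zeroth homology is $M/[E,M]$. The dimension of this space is therefore the Euler characteristic of the complex. By (F1), this is the coefficient of the trivial Weyl character in $\Theta(S^*)$, and by (F3) it does not depend on $F$.
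\end{proof}

\subsection{Dotted webs}\label{sec:dots}
Let $\mathcal H$ be the extended affine Hecke algebra of $\GL_d$ over $R$, generated by $T_1,\dots,T_{d-1}$ and $\rho^{\pm1}$. It maps to $\cA(V^{\otimes d},V^{\otimes d})$, with $T_i$ going to a crossing and $\rho$ to the rotation of the last strand. Its Bernstein elements
\[
x_1=\rho\,T_{d-1}^{-1}\cdots T_1^{-1},\qquad x_{i+1}=T_ix_iT_i
\]
commute, and $\{T_w:w\in\fS_d\}$ is a basis of $\mathcal H$ over $R[x_1^{\pm1},\dots,x_d^{\pm1}]$; see \cite{Lusztig}. Modulo basis elements of smaller length, $T_wf=w(f)T_w$. The product $x_1\cdots x_k$ is the inverse crossing that moves the first $k$ strands past the others, followed by $\rho^k$.

The algebra $\mathcal H$ acts faithfully on Laurent polynomials. The $x_i$ act by multiplication, and
\begin{equation}\label{eq:polyrep}
(q-T_i)\varphi=\zeta(x_i,x_{i+1})\,\varphi+\zeta(x_{i+1},x_i)\,s_i\varphi,\qquad \zeta(x,x')=\frac{qx-q^{-1}x'}{x-x'}.
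\end{equation}
For sets $I,J$ of variables, write $\zeta(I,J)=\prod_{x\in I,\,x'\in J}\zeta(x,x')$ and $x_J=\prod_{x\in J}x$.

A composition $a$ of $d$ cuts the variables into consecutive \emph{blocks} $X_1,\dots,X_m$. Let $\Pol_a$ be the ring of Laurent polynomials over $R$ that are symmetric in each block.

\begin{definition}
The category $\cU$ of \emph{dotted webs} has compositions as objects. Its morphisms are the operators $\Pol_a\to\Pol_b$ generated, under composition and $R$-linear combination, by the following.
\begin{itemize}
\item A \emph{dot} is multiplication by an element of $\Pol_a$.
\item A \emph{split} is the inclusion obtained by cutting a block in two.
\item A \emph{merge} of adjacent blocks of sizes $k,l$ into a block $X$ is
\[
\varphi\longmapsto\sum_{I\subseteq X,\ |I|=k}\zeta(I,X\setminus I)\,\varphi(\dots;I;X\setminus I;\dots).
\]
\item A \emph{crossing} is $T_w^{\pm1}$, where $w$ exchanges two adjacent blocks.
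\end{itemize}
\end{definition}

Every $h\in\cU(a,b)$ is the restriction to $\Pol_a$ of an element of $\mathcal H$, which we call a \emph{lift} of $h$. Indeed, a merge has the lift $\sum_w(-1)^{\ell(w)}q^{kl-\ell(w)}T_w$, summed over the minimal representatives of $\fS_{k+l}/(\fS_k\times\fS_l)$.

We will twice use the identity
\begin{equation}\label{eq:ek}
\sum_{J\subseteq X,\ |J|=k}x_J\,\zeta(X\setminus J,J)=q^{-k(|X|-k)}e_k(X).
\end{equation}
The left side is a symmetric polynomial of degree $k$ and has degree at most one in each variable, so it is a multiple of $e_k$. The constant is found by sending $k$ of the variables to infinity.

\begin{lemma}\label{lem:functor}
There is an $R$-linear functor $\cU\to\cA$ sending $a$ to $\Lambda^a$. Its image contains all morphisms $\Lambda^a\to\Lambda^b$ of $\cC$ and all rotations between these objects.
\end{lemma}
\begin{proof}
First work over $K$. Let $\varepsilon_a$ be the idempotent of the Hecke algebra of $\fS_a$ on which each generator acts by $-q^{-1}$. By \eqref{eq:polyrep}, its image on Laurent polynomials is $\Pol_a\otimes K$. By \eqref{eq:antisym}, its image on $V^{\otimes d}$ is $\Lambda^a$, embedded by the iterated split $\iota_a$. If $u$ lifts $h\in\cU(a,b)$, then faithfulness shows that $u\varepsilon_a=\varepsilon_bu\varepsilon_a$ depends only on $h$. We send $h$ to the unique morphism $\tilde h$ with $\iota_b\tilde h=u\,\iota_a$. This defines a functor to $\cA\otimes K$, which contains $\cA$ by Proposition~\ref{prop:flat}.

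Splits, merges, and crossings go to the corresponding morphisms of $\cC$, by coassociativity, \eqref{eq:antisym}, and naturality of the braiding. If $k=a_1+\dots+a_i$, then the dot $x_1\cdots x_k$ goes to a composite of crossings and a rotation. Hence the dots $x_{X_i}^{\pm1}$ land in $\cA$, and rotations are in the image. By \eqref{eq:ek}, the dot $e_k(X_i)$ is a unit times a composite of a split, such a dot, and a merge. These dots generate $\Pol_a$, so the functor lands in $\cA$. The remaining assertion is (F2).
\end{proof}

We use this functor without further notation. Its image is the span of the upward cylindrical webs.

\subsection{Trip matrices}
Let $h\in\cU(a,b)$, and let $X_1',X_2',\dots$ be the blocks of $b$. By \eqref{eq:polyrep},
\[
(h\varphi)(X_1';X_2';\dots)=\sum_{Z}c(Z)\,\varphi(X_1;X_2;\dots).
\]
Here $Z$ runs over the decompositions $X_j'=\bigsqcup_iZ_{ij}$ for which $X_i\coloneqq\bigsqcup_jZ_{ij}$ has size $a_i$. The rational functions $c(Z)$ are unique, by linear independence of field embeddings. We think of $Z_{ij}$ as the strands that run from the $i$-th input edge to the $j$-th output edge.

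\begin{definition}
The \emph{trip matrix} of $Z$ is $A=(|Z_{ij}|)$. Set
\[
\ell(A)=\sum_{i<i',\ j\geq j'}A_{ij}A_{i'j'},\qquad \zeta_A=\prod_{i<i',\ j\geq j'}\zeta(Z_{ij},Z_{i'j'}).
\]
Let $\Pol_A$ be the ring of Laurent polynomials over $R$ that are symmetric in each $Z_{ij}$.
\end{definition}

Since $h\varphi$ is symmetric in each $X_j'$, the coefficients with trip matrix $A$ are all given by a single function $c_A$, symmetric in each $Z_{ij}$. We say that $A$ \emph{occurs} in $h$ if $c_A\neq0$.

Decompositions $Z$ correspond to cosets $w\fS_a$, where $w$ sends the positions of the $i$-th input block to the indices of the variables in $X_i$. Among the minimal coset representatives with trip matrix $A$, there is a unique longest one, $w_A$. It divides each input block in increasing order of $j$ and fills each output block in decreasing order of $i$. Its length is $\ell(A)$.

\begin{lemma}\label{lem:leading}
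Let $a,b$ be compositions of $d$.
\begin{enumerate}[(i)]
\item If $A$ has maximal length among the trip matrices occurring in $h\in\cU(a,b)$, then $c_A/\zeta_A\in\Pol_A$.
\item For every $A$ and every $f\in\Pol_A$, some $h(A,f)\in\cU(a,b)$ has a lift equal to $(-1)^{\ell(A)}fT_{w_A}$ plus terms of smaller length.
\item A morphism with such a lift has $c_A=f\zeta_A$, and all other trip matrices occurring in it are shorter than $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:polyrep} and induction on length, $T_w$ acts as
\begin{equation}\label{eq:Tw}
(-1)^{\ell(w)}\prod_{p<p',\ w(p)>w(p')}\zeta(x_{w(p)},x_{w(p')})\cdot w
\end{equation}
plus rational multiples of shorter permutations. For $w=w_A$, the product is $\zeta_A$. If $B$ occurs in a morphism, then the coset of $w_B$ has a nonzero coefficient. This gives (iii).

For (i), the generators $T_i$ with $s_i\in\fS_a$ act on $\Pol_a$ by a scalar. So $h$ has a lift $\sum f_wT_w$, summed over minimal coset representatives, with Laurent polynomials $f_w$ over $R$. Let $l$ be the largest length with $f_w\neq0$. By \eqref{eq:Tw}, the longest cosets with nonzero coefficient in $h$ have length $l$. Hence $\ell(A)=l$ and $c_A=\pm f_{w_A}\zeta_A$. Both $c_A$ and $\zeta_A$ are symmetric in each $Z_{ij}$, so $f_{w_A}$ is too.

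For (ii), split the $i$-th input into legs of sizes $A_{i1},A_{i2},\dots$. Use the fewest crossings to sort the legs by $j$ and then by $i$. Apply the dot $\pm f$, and merge the legs with the same $j$. The longest term of the merge reverses the order of these legs, so the longest terms multiply to $w_A$, with lengths adding.
\end{proof}

\section{Reduction relations}\label{sec:reduction}

For a composition $b$, put $\|b\|=\sum b_i^2$. Throughout this section, $a=(a_1\geq\dots\geq a_m)$ is a partition and $a_{m+1}=0$. Let $I_a$ be the ideal of $\cU(a,a)$ spanned by the morphisms that factor through some $b$ with $\|b\|>\|a\|$. We show that, modulo $I_a$, every dotted web reduces to a dot, and then we find the relations among dots.

\subsection{Reduction to dots}

\begin{proposition}\label{prop:reduce}
We have $\cU(a,a)=\Pol_a+I_a$.
\end{proposition}
\begin{proof}
Let $A$ be a longest trip matrix occurring in $h\in\cU(a,a)$. By Lemma~\ref{lem:leading}(i), $c_A=f\zeta_A$ with $f\in\Pol_A$. If $\ell(A)=0$, then $A$ is diagonal and $h$ is the dot $f$. Otherwise, we find an element of $I_a$ with the same coefficient $c_A$ and with all other trip matrices shorter. Subtracting it and repeating proves the proposition.

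The identity $e_k(Z)=\sum_r(-1)^re_{k-r}(X)h_r(X\setminus Z)$, for $Z\subseteq X$, lets us eliminate the diagonal sets $Z_{ii}$. So $f$ is a sum of terms
\begin{equation}\label{eq:terms}
p(X_1;\dots;X_m)\prod_{i\neq j}f_{ij}(Z_{ij}),
\end{equation}
with $p\in\Pol_a$ and each $f_{ij}$ symmetric. We may assume that $f$ is one such term.

Route the strands $Z_{ij}$ in two stages, first from edge $i$ to edge $t=\min(i,j)$, and then from edge $t$ to edge $j$. Let $b$ be the intermediate composition, and let $A',A''$ be the trip matrices of the two stages. Set
\begin{equation}\label{eq:g}
g=h\Big(A'',\prod_{i<j}f_{ij}\Big)\circ h\Big(A',\prod_{i>j}f_{ij}\Big)\circ p .
\end{equation}
After $w_{A'}$, the $t$-th intermediate block consists, in order, of
\[
Z_{mt},\dots,Z_{t+1,t},\ Z_{tt},\ Z_{t,t+1},\dots,Z_{tm}.
\]
Applying $w_{A''}$ to this arrangement shows that $w_{A''}w_{A'}=w_A$.

The lengths add. To see this, consider two strands with routes $(i,t,j)$ and $(i',t',j')$. If $i<i'$ and $t\geq t'$, then $t'=j'$, so $j\geq j'$. If $t<t'$ and $j\geq j'$, then $t=i$, so $i<i'$. Thus every pair counted by $\ell(A')$ or $\ell(A'')$ is counted by $\ell(A)$. Conversely, a pair counted by $\ell(A)$ is counted by exactly one of them, according to whether $t\geq t'$. So $g$ has a lift as in Lemma~\ref{lem:leading}(ii), and part (iii) of that lemma applies.

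It remains to check that $g\in I_a$. In the first stage, strands move only to edges of smaller index, so $\sigma_t=\sum_{i\leq t}(b_i-a_i)\geq0$. Since $A$ is not diagonal and has equal row and column sums, some $A_{ij}$ with $i>j$ is nonzero, so $b\neq a$. Therefore
\[
\|b\|-\|a\|=\sum_i(b_i-a_i)^2+2\sum_t(a_t-a_{t+1})\sigma_t>0.\qedhere
\]
\end{proof}

\subsection{Wound $4$-cycles}
Take adjacent edges of thicknesses $r\geq r'$, move $k$ strands from the first to the second, and then move $k$ strands back. As an hourglass plabic graph, this is a $4$-cycle with multiplicities $k$, $r-k$, $k$, $n-r'-k$. Their sum is $n+r-r'$, so the cycle is forbidden in the sense of \cite[\S9.1]{GPPSS} when $r>r'$, and it admits a square move when $r=r'$. We now reduce this $4$-cycle in the case that the returning edge winds once around the cylinder.

\begin{example}\label{ex:wound}
Let $a=(1,1)$, and let $C=q-T_1$ be a merge followed by a split. Both $x_1C$ and $Cx_2$ lie in $I_a$. By \eqref{eq:polyrep}, their difference is the dot $qx_1-q^{-1}x_2$.
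\end{example}

\begin{proposition}\label{prop:wound}
Suppose $a_i-a_{i+1}<k\leq a_i$. Then $I_a$ contains a dot $\psi(X_i;X_{i+1})$, where $\psi$ is a homogeneous polynomial of degree $k$ and $\psi(X_i;0)$ is a power of $q$ times $e_k(X_i)$.
\end{proposition}
\begin{proof}
Only two blocks are involved. Call them $X,X'$, with sizes $r\geq r'$. Let $h_0$ be the $4$-cycle just described, with the product of all variables as a dot on the returning edge:
\[
(h_0\varphi)(X;X')=\sum_{J\subseteq X}\ \sum_{I\subseteq J\cup X'}x_J\,\zeta(X\setminus J,J)\,\zeta\big(I,(J\cup X')\setminus I\big)\,\varphi\big((X\setminus J)\cup I;(J\cup X')\setminus I\big),
\]
where $|I|=|J|=k$. It factors through $(r-k,r'+k)$, for which the sum of squares is larger by $2k(k-r+r')>0$. So $h_0\in I_a$.

Apply the reduction of Proposition~\ref{prop:reduce} to $h_0$. For the trip matrix with off-diagonal entries $s\geq1$, the morphism \eqref{eq:g} is
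\begin{multline*}
(g\varphi)(X;X')=\sum_{I\subseteq X'}\ \sum_{J\subseteq X\cup I}f_{12}(I)\,f_{21}(J)\,\zeta(I,X'\setminus I)\,\zeta\big((X\cup I)\setminus J,J\big)\\
\cdot(p\varphi)\big((X\cup I)\setminus J;\,J\cup(X'\setminus I)\big),
\end{multline*}
where $|I|=|J|=s$.

Call a morphism \emph{admissible} if each coefficient $c(Z)$ is homogeneous of degree $k$, has no pole along any hyperplane $x=0$, and vanishes along $x=0$ for all $x\in Z_{21}$. In the formula for $h_0$ we have $Z_{21}\subseteq J$, so $h_0$ is admissible.

Suppose $h$ is admissible and its longest trip matrix $A$ is not diagonal. The function $\zeta_A$ has neither zeros nor poles along the coordinate hyperplanes. Hence $f=c_A/\zeta_A$ is a polynomial divisible by $x_{Z_{21}}$. We may therefore choose the terms \eqref{eq:terms} so that $p,f_{12},f_{21}$ are homogeneous polynomials of total degree $k$ and $f_{21}$ is divisible by the product of its variables. In the formula for $g$ we again have $Z_{21}\subseteq J$, so each resulting $g$ is admissible. By induction,
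\[
h_0=\psi+\sum g,
\]
where each $g$ has this special form and $\psi$ is a homogeneous polynomial dot of degree $k$. In particular, $\psi\in I_a$.

Now compare the coefficients of $\varphi(X;X')$, which come from the terms with $I=J$. Replace $X'$ by $\epsilon X'$ and let $\epsilon\to0$. For each $g$, the factor $f_{21}(\epsilon I)$ tends to zero and the other factors have finite limits. For $h_0$, the factor $\zeta(J,\epsilon X')$ tends to $q^{kr'}$. By \eqref{eq:ek}, we conclude that $\psi(X;0)=q^{kr'-k(r-k)}e_k(X)$.
\end{proof}

\subsection{The top coefficient}
The state sum of Section~\ref{sec:labelings} also applies on the cylinder. Fix the labels at the two ends, and multiply the weight of each labeling by $y^\nu=y_1^{\nu_1}\cdots y_n^{\nu_n}$, where $\nu$ is its flux across the seam. This gives a functor $\ev$ from $\cA$ to weight-preserving matrices over $R[y_1^{\pm1},\dots,y_n^{\pm1}]$.

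Write the basis element $z^\gamma$ as $e^\mu y^\nu$, where $\mu$ and $\nu$ are the fluxes of $\gamma$ across the horizontal circle and the seam. For $h\in\cA(X,X)$,
\begin{equation}\label{eq:trace}
\Phi(\widehat h)=\sum_\mu e^\mu\,\tr\big(\ev(h)\mid X_\mu\big).
\end{equation}

Suppose $a_1\leq n$, and let $a^\top$ be the conjugate partition. The $a^\top$-weight space of $\Lambda^a$ has rank one. It is spanned by the \emph{top labeling}, in which the $i$-th edge carries the colors $1,\dots,a_i$. By the Gale--Ryser theorem, $a^\top$ is a weight of $\Lambda^b$ only if $a$ dominates the decreasing rearrangement of $b$. Since the square is strictly convex,
\begin{equation}\label{eq:GR}
(\Lambda^b)_{a^\top}\neq0\ \text{ and }\ \|b\|\geq\|a\|\quad\Longrightarrow\quad b\text{ is a rearrangement of }a,
\end{equation}
ignoring zero parts.

\begin{definition}
The \emph{top coefficient} $\tau_a(h)$ of $h\in\cU(a,a)$ is the scalar by which $\ev(h)$ acts on the top labeling.
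\end{definition}

Thus $\tau_a$ is an $R$-algebra homomorphism.

\begin{theorem}\label{thm:top}
If $a$ is a partition with $a_1\leq n$, then $\ker\tau_a=I_a$.
\end{theorem}
\begin{proof}
By \eqref{eq:GR}, $I_a\subseteq\ker\tau_a$. Call the dots $e_k(X_i)$ with $1\leq k\leq a_i-a_{i+1}$ \emph{basic}. There are $a_1$ of them. By Proposition~\ref{prop:wound}, any other $e_k(X_i)$ is congruent modulo $I_a$ to a polynomial over $R$ in the $e_j(X_i)$ with $j<k$ and the $e_j(X_{i+1})$. Using descending induction on $i$ and ascending induction on $k$, every polynomial dot is congruent to a polynomial in the basic dots.

Let $h\in\ker\tau_a$. By Proposition~\ref{prop:reduce}, for large $t$ the element $(x_1\cdots x_d)^th$ is congruent to a polynomial in the basic dots. The dot $x_1\cdots x_d$ is invertible. So it suffices to show that the top coefficients of the basic dots are algebraically independent over $R$.

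We may check this at $q=1$, since a nonzero relation can be divided by the largest possible power of $q-1$. At $q=1$, crossings are flips, so $\ev(x_j)$ acts on the $j$-th tensor factor of $V^{\otimes d}$ by $\mathrm{diag}(y_1,\dots,y_n)$. Hence $e_k(X_i)$ has top coefficient $e_k(y_1,\dots,y_{a_i})$. Put $Y_i=\{y_c:a_{i+1}<c\leq a_i\}$. Then
\[
e_k(y_1,\dots,y_{a_i})=e_k(Y_i)+\sum_{j<k}e_j(Y_i)\,e_{k-j}(y_1,\dots,y_{a_{i+1}}).
\]
By the same double induction, the $a_1$ top coefficients generate the ring of polynomials symmetric in each $Y_i$. This ring has transcendence degree $a_1$, so they are algebraically independent.
\end{proof}

\section{The main isomorphism and a web basis}\label{sec:main}

We now close the cylinder and combine the preceding results. For $d,t\geq0$, let $\mathcal F_d^{\,t}\subseteq\Sk$ be the span of the closures of all $h\in\cU(b,b)$, where $b$ is a composition of $d$ with $\|b\|\geq t$.

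\subsection{The main isomorphism}

\begin{lemma}\label{lem:upward}
For each $u\in\Sk$, there is a product $\Delta$ of determinant curves with $\Delta u\in\sum_d\mathcal F_d^{\,0}$.
\end{lemma}
\begin{proof}
Consider the closure of one coupon $X\otimes Z\to Z\otimes X$ followed by a rotation. Its underlying graph $\Gamma$ has one vertex and two loops, and its complement in $T^2$ is a disk. Any diagram can be isotoped into a neighborhood of $\Gamma$, so it equals such a closure for some objects $X,Z$ and some morphism of $\cC$.

Multiplying by $t$ determinant curves parallel to each loop replaces $X,Z$ by $X\otimes D^{\otimes t}$ and $Z\otimes D^{\otimes t}$. Since $(\Lambda^k)^*\otimes D\cong\Lambda^{n-k}$, for all large $t$ these are isomorphic in $\cC$ to objects without duals. Absorb the isomorphisms into the coupon and apply Lemma~\ref{lem:functor}. One value of $t$ serves for all diagrams appearing in $u$.
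\end{proof}

\begin{theorem}\label{thm:main}
For $G=\GL_n$ or $\SL_n$ and every ground ring $\Bbbk$ as in Theorem~\ref{thm:A}, the map $\Phi\colon\Sk_G(T^2;\Bbbk)\to(\cT_G\otimes\Bbbk)^{\fS_n}$ is an isomorphism of algebras.
\end{theorem}
\begin{proof}
Both sides commute with extension of scalars, so by Proposition~\ref{prop:hom} it suffices to prove bijectivity over $R$.

\medskip\noindent{\sf Case 1 ($G=\GL_n$):}
By Proposition~\ref{prop:image}, only injectivity remains. Suppose $\Phi(u)=0$. Determinant curves are invertible, so by Lemma~\ref{lem:upward} we may assume $u\in\sum_d\mathcal F_d^{\,0}$. By \eqref{eq:trace}, $\Phi(\mathcal F_d^{\,0})$ involves only weights $\mu$ with $|\mu|=d$. So we may assume $u\in\mathcal F_d^{\,0}$ for a single $d$.

We claim that $u\in\mathcal F_d^{\,t}$ implies $u\in\mathcal F_d^{\,t+1}$. Conjugating by crossings sorts a composition without changing closures, and $\Lambda^a=0$ if $a_1>n$. Hence
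\[
u=\sum_a\widehat{h_a}+u',
\]
where $u'\in\mathcal F_d^{\,t+1}$, $h_a\in\cU(a,a)$, and $a$ runs over the partitions of $d$ with $\|a\|=t$ and $a_1\leq n$. By \eqref{eq:trace} and \eqref{eq:GR}, the coefficient of $e^{a^\top}$ in $\Phi(u)$ is $\tau_a(h_a)$. It vanishes, so $h_a\in I_a$ by Theorem~\ref{thm:top}. Cutting each term of $\widehat{h_a}$ at its thicker circle gives $\widehat{h_a}\in\mathcal F_d^{\,t+1}$, which proves the claim. Since $\mathcal F_d^{\,t}=0$ for $t>d^2$, we obtain $u=0$.

\medskip\noindent{\sf Case 2 ($G=\SL_n$):}
Restriction of modules gives a linear map $\mathrm{res}\colon\Sk\to\Sk_{\SL_n}$. Under $\Phi$, it corresponds to the map $z^\gamma\mapsto z^{\bar\gamma}$ that takes $n$-tuples of points of $\Z^2$ modulo simultaneous translation. As in Lemma~\ref{lem:upward}, each $\SL_n$-diagram comes from a single coupon $X\otimes Z\to Z\otimes X$. Its source and target have the same degree, so the coupon is $U$-linear. Hence $\mathrm{res}$ is surjective.

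Let $\mathbf m_\gamma=\Phi^{-1}(m_\gamma)\in\Sk$. Grade $\Sk$ by the homology class of a diagram, counting an edge labeled $\Lambda^k$ with multiplicity $k$. Then $\mathbf m_\gamma$ is homogeneous of degree $\sum_c\gamma_c$. For primitive $\delta$, Case~1 shows that $C_n(\delta)\,\mathbf m_\gamma$ is a power of $q$ times $\mathbf m_{\gamma+(\delta,\dots,\delta)}$. After restriction, $D$ is trivial and its crossing with $\Lambda^k$ is the scalar $q^{\pm k}$. By homogeneity, $\mathrm{res}(C_n(\delta)\,\mathbf m_\gamma)$ is a power of $q$ times $\mathrm{res}(\mathbf m_\gamma)$.

It follows that $\Sk_{\SL_n}$ is spanned by the elements $\mathrm{res}(\mathbf m_\gamma)$, with one multiset $\gamma$ from each translation class. No nonzero translation fixes a finite multiset, so $\Phi(\mathrm{res}(\mathbf m_\gamma))=m_{\bar\gamma}$. Thus $\Phi$ carries a spanning set bijectively to a basis of the invariants.
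\end{proof}

\subsection{A web basis}
Let $\lambda=(\lambda_1\geq\dots\geq\lambda_n)$ be a partition with $\lambda_n=1$. These partitions represent the dominant weights of $\SL_n$. Put $a=\lambda^\top$ and $n_i=a_i-a_{i+1}$, and note that $n_1>0$.

\begin{definition}
For $1\leq k\leq n_i$, the \emph{spiral} $S_{i,k}$ is the following crossingless web from $a$ to $a$. Split a leg of thickness $k$ off the right side of each of the edges $1,\dots,i$. For $j<i$, merge the $j$-th leg into the remainder of edge $j+1$. Pass the $i$-th leg through the edges $i+1,\dots,m$ in turn, each time by a merge followed by a split. Then carry it across the seam and merge it into the remainder of edge $1$.

For $k=n_i$, we let $S_{i,k}^{-1}$ denote the reflection of this web in a horizontal circle, with edges again oriented upward.
\end{definition}

\begin{theorem}\label{thm:basis}
For each $\lambda$, fix an order on the spirals. The closures of the webs $\prod_{i,k}S_{i,k}^{\,t_{i,k}}$, where
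\[
t_{i,k}\geq0\ \text{ for }k<n_i,\qquad t_{i,n_i}\in\Z,\qquad t_{1,n_1}=0,
\]
form, as $\lambda$ varies, an $R$-basis of $\Sk_{\SL_n}$.
\end{theorem}
\begin{proof}
Consider a proper labeling of $S_{i,k}$ that is top at both ends. Each edge must regain the colors that it loses, so all legs carry the same set of colors. This set lies in $\{1,\dots,a_i\}$ and avoids $\{1,\dots,a_{i+1}\}$. Each such set gives exactly one labeling, whose weight is a unit. By Proposition~\ref{prop:image} and \eqref{eq:trace}, these units are equal. So $\tau_a(S_{i,k})$ is a unit times $e_k(Y_i)$. Likewise, $\tau_a(S_{i,n_i}^{-1})$ is a unit times $e_{n_i}(Y_i)^{-1}$.

Modulo $y_1\cdots y_n=1$, the top coefficients of the listed webs therefore form a basis of the Laurent polynomials invariant under the stabilizer of $\lambda$. These are all the possible coefficients of $e^\lambda$ in an $\fS_n$-invariant. By \eqref{eq:trace}, every other dominant weight that appears is smaller than $\lambda$. Induction on the dominance order shows that the images of the listed webs are a basis of the invariants. Now apply Theorem~\ref{thm:main}.
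\end{proof}

\section{Applications of the main isomorphism}\label{sec:applications}

In this section, $G$ is $\GL_n$ or $\SL_n$, and $\mathbf m_\gamma=\Phi^{-1}(m_\gamma)$.

\subsection{The product-to-sum formula}

\begin{corollary}\label{cor:positive}
The algebra $\Sk_G(T^2;\Bbbk)$ is generated by the curves $C_k(\delta)$, and it is a domain if $\Bbbk$ is. The elements $\mathbf m_\gamma$ form a basis that is permuted by $\SL_2(\Z)$, and
\[
\mathbf m_\alpha\,\mathbf m_\beta=\sum_{\gamma}\Bigg(\sum_{\substack{\alpha'\in\fS_n\alpha,\ \beta'\in\fS_n\beta\\ \alpha'+\beta'=\gamma}}q^{\langle\alpha',\beta'\rangle}\Bigg)\mathbf m_\gamma,
\]
where $\gamma$ runs over a set of orbit representatives.
\end{corollary}
\begin{proof}
Generation for $\GL_n$ is Proposition~\ref{prop:image}. It passes to $\SL_n$, because $\mathrm{res}$ is surjective and preserves products of homogeneous elements up to powers of $q^{1/n}$. The group $\SL_2(\Z)$ acts on both sides of $\Phi$ by algebra automorphisms, and $\Phi$ is equivariant on the generators by \eqref{eq:curve}. The remaining statements hold in the quantum torus.
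\end{proof}

\begin{example}
For $\SL_2$, the orbits are the pairs $\pm u$ with $u\in\Z^2$. For nonzero $u\neq\pm v$, Corollary~\ref{cor:positive} reads
\[
\mathbf m_u\mathbf m_v=q^{\omega(u,v)/2}\,\mathbf m_{u+v}+q^{-\omega(u,v)/2}\,\mathbf m_{u-v}.
\]
Up to the sign convention of the Kauffman bracket, this is the formula of \cite{FG}.
\end{example}

\subsection{Roots of unity}

\begin{corollary}
Let $\Bbbk$ be a field, let $q$ be a root of unity, and let $\mathcal Z$ be the center of $\cT_G\otimes\Bbbk$. Then $\Phi$ identifies the center of $\Sk_G(T^2;\Bbbk)$ with $\mathcal Z^{\fS_n}$. The skein algebra has the same rank over its center as the quantum torus. For $\GL_n$, this rank is $l^{2n}$, where $l$ is the order of $q^2$.
\end{corollary}
\begin{proof}
The ring $\mathcal Z$ is a domain, spanned by the $z^\gamma$ with $\gamma$ in a sublattice of finite index. For $\GL_n$ this sublattice is $l\,\Z^{2n}$. Hence $\fS_n$ acts faithfully on the fraction field $\mathcal K$ of $\mathcal Z$. The localization $\mathcal D$ of the quantum torus at the nonzero elements of $\mathcal Z$ is central simple over $\mathcal K$, with a semilinear action of $\fS_n$. By Galois descent, $\mathcal D^{\fS_n}$ is central simple over $\mathcal K^{\fS_n}$, of the same dimension. Taking norms, we may choose all denominators to be invariant, so $\mathcal D^{\fS_n}$ is the localization of $(\cT_G\otimes\Bbbk)^{\fS_n}$ at the nonzero elements of $\mathcal Z^{\fS_n}$. Both claims now follow from Theorem~\ref{thm:main}.
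\end{proof}

\begin{thebibliography}{GPPSS}

\bibitem[APW]{APW} H.~H. Andersen, P. Polo, and K. Wen, \emph{Representations of quantum algebras}, Invent. Math. \textbf{104} (1991).

\bibitem[BN]{BN} J. Beck and H. Nakajima, \emph{Crystal bases and two-sided cells of quantum affine algebras}, Duke Math. J. \textbf{123} (2004).

\bibitem[BLM]{BLM} A. Beilinson, G. Lusztig, and R. MacPherson, \emph{A geometric setting for the quantum deformation of $\GL_n$}, Duke Math. J. \textbf{61} (1990).

\bibitem[Bru]{Brundan} J. Brundan, \emph{The $q$-Schur category and polynomial tilting modules for quantum $\GL_n$}, Pacific J. Math. (2025).

\bibitem[CKM]{CKM} S. Cautis, J. Kamnitzer, and S. Morrison, \emph{Webs and quantum skew Howe duality}, Math. Ann. \textbf{360} (2014).

\bibitem[CP]{CP} V. Chari and A. Pressley, \emph{Weyl modules for classical and quantum affine algebras}, Represent. Theory \textbf{5} (2001).

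\bibitem[Cui]{Cui} W. Cui, \emph{Affine cellularity of affine $q$-Schur algebras}, Proc. Amer. Math. Soc. \textbf{144} (2016).

\bibitem[Don]{Donkin} S. Donkin, \emph{The $q$-Schur algebra}, London Math. Soc. Lecture Note Ser. 253, Cambridge University Press, 1998.

\bibitem[Eli]{Elias} B. Elias, \emph{Light ladders and clasp conjectures}, arXiv:1510.06840.

\bibitem[EHSS]{EHSS} C. Ellison, V. Higgins, M. Sandey, and E. Sylvester, \emph{$\mathrm{PGL}_2$ skein algebras of small surfaces}, arXiv:2610.01075.

\bibitem[FG]{FG} C. Frohman and R. Gelca, \emph{Skein modules and the noncommutative torus}, Trans. Amer. Math. Soc. \textbf{352} (2000).

\bibitem[GPPSS]{GPPSS} C. Gaetz, O. Pechenik, S. Pfannerer, J. Striker, and J.~P. Swanson, \emph{Rotation-invariant web bases from hourglass plabic graphs}, arXiv:2306.12501.

\bibitem[GJV1]{GJV1} S. Gunningham, D. Jordan, and M. Vazirani, \emph{Quantum character theory}, arXiv:2309.03117.

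\bibitem[GJV2]{GJV2} S. Gunningham, D. Jordan, and M. Vazirani, \emph{Skeins on tori}, arXiv:2409.05613.

\bibitem[KK]{KK} M. Khovanov and G. Kuperberg, \emph{Web bases for $\mathrm{sl}(3)$ are not dual canonical}, Pacific J. Math. \textbf{188} (1999).

\bibitem[Lus]{Lusztig} G. Lusztig, \emph{Affine Hecke algebras and their graded version}, J. Amer. Math. Soc. \textbf{2} (1989).

\bibitem[MiS]{MiS} V. Miemietz and C. Stroppel, \emph{Affine quiver Schur algebras and $p$-adic $\GL_n$}, Selecta Math. \textbf{25} (2019).

\bibitem[MoS]{MS} H. Morton and P. Samuelson, \emph{The HOMFLYPT skein algebra of the torus and the elliptic Hall algebra}, Duke Math. J. \textbf{166} (2017).

\bibitem[MOY]{MOY} H. Murakami, T. Ohtsuki, and S. Yamada, \emph{Homfly polynomial via an invariant of colored plane graphs}, Enseign. Math. \textbf{44} (1998).

\bibitem[QW]{QW} H. Queffelec and P. Wedrich, \emph{Khovanov homology and categorification of skein modules}, Quantum Topol. \textbf{12} (2021).

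\bibitem[Rin]{Ringel} C.~M. Ringel, \emph{The category of modules with good filtrations over a quasi-hereditary algebra has almost split sequences}, Math. Z. \textbf{208} (1991).

\bibitem[Sik1]{Sikora-skein} A. Sikora, \emph{Skein theory for $SU(n)$-quantum invariants}, Algebr. Geom. Topol. \textbf{5} (2005).

\bibitem[Sik2]{Sikora-quant} A. Sikora, \emph{Quantizations of character varieties and quantum knot invariants}, arXiv:0807.0943.

\bibitem[SiW]{SW} A. Sikora and B. Westbury, \emph{Confluence theory for graphs}, Algebr. Geom. Topol. \textbf{7} (2007).

\bibitem[SuW]{SunWang} Z. Sun and Z. Wang, \emph{Coordinates for $\SL_3$-web basis elements in closed surfaces}, arXiv:2602.19445.

\bibitem[Tur]{Turaev} V. Turaev, \emph{Skein quantization of Poisson algebras of loops on surfaces}, Ann. Sci. \'Ecole Norm. Sup. \textbf{24} (1991).

\bibitem[Vac]{Vaccarino} F. Vaccarino, \emph{The ring of multisymmetric functions}, Ann. Inst. Fourier \textbf{55} (2005).

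\bibitem[VV]{VV} M. Varagnolo and E. Vasserot, \emph{Double affine Hecke algebras at roots of unity}, Represent. Theory \textbf{14} (2010).

\end{thebibliography}

\end{document}
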